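\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{Dirac operators on quantum Riemann surfaces\\ of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\DS}{D_\Sigma}
\newcommand{\nb}{\bar\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

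\begin{document}
\maketitle

\begin{abstract}\noindent
We construct spectral triples on the Berezin--Toeplitz quantizations of all closed hyperbolic surfaces. They act on the classical spinors, and the Dirac operator is $\tau\arsinh(\DS/\tau)$, where $\DS$ is the classical one and $1/\tau$ plays the role of Planck's constant. The triples are even and regular, have a nonzero index pairing, and tend to the hyperbolic spin geometry as $\tau\to\infty$. Charge conjugation satisfies the commutant and first order conditions up to smoothing operators. Two obstructions show that the departures from the classical axioms are forced. The algebras carry no finitely summable spectral triple, and a Jones index inequality excludes an exact real structure on the spinors.
\end{abstract}

\section{Introduction}

Two of the three constant curvature geometries of closed surfaces have well known noncommutative versions with a Dirac operator. The flat one is the noncommutative torus \cite{C80}. The round one is given by the Podle\'s spheres, for which spectral triples were found in \cite{DS,DLPS} and, for all values of the parameters, in \cite{DDLW}. This paper treats the hyperbolic geometry, and hence all the remaining genera.

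The algebras have been available since the 1990s. For a closed surface $\Sigma=\Gamma\backslash\DD$ they consist of $\Gamma$-invariant operators on a Bergman space of weight $t$, and they deform $C(\Sigma)$ as $t\to\infty$ \cite{KL,Rad,NN}. They are simple and non-nuclear. We represent them on the classical spinor space $L^2(\Sigma,S)$, for any spin structure, and show that
\begin{equation}\label{D}
D=\tau\arsinh(\DS/\tau),\qquad \tau=t-1,
\end{equation}
is a Dirac operator for them (Theorem~\ref{main}). So the eigenspinors are undeformed, and the eigenvalues are changed by the inverse of the $q$-number function, up to normalization. The triple is regular, and its index pairing with an explicit projection is $2-2g$, where $g$ is the genus. In the limit $t\to\infty$ we recover the classical representation, the Dirac operator and its Lipschitz seminorm (Theorem~\ref{limit}).

The classical charge conjugation $J$ is a real structure in the weakened form used for the Podle\'s spheres. With $q=e^{-1/\tau}$, the commutant property holds modulo the ideal generated by $q^{2|D|}$, and the first order condition modulo the one generated by $q^{\alpha|D|}$, for every $\alpha<2$. These are the exponents found in \cite{DDLW}, although no quantum group is present here. Moreover, the commutant property holds exactly for $T=Je^{D/\tau}$. Thus $J$ and $D$ both come from the polar decomposition of one antilinear operator.

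It was suggested in \cite{DDLW} that such a weakening might be typical of quantum homogeneous spaces. In higher genus we prove that it cannot be avoided, with no assumption of equivariance. The half-spin modules have von Neumann dimensions $1\mp1/\tau$. The product of these is smaller than $1$, whereas an exact real structure would make it a Jones index (Theorem~\ref{jones}). Also, no spectral triple over these algebras is finitely summable (Theorem~\ref{nofin}), so an isospectral deformation is impossible.

Let us place this among earlier work. The spectral calculus of Section~\ref{sec:rep} is Berezin's \cite{Ber}, in the invariant form of R\u adulescu \cite{Rad}; its use for tensor products of discrete series goes back to \cite{Rep,OZ}. Automorphic forms as intertwiners, and the dimension formula, are from \cite{GHJ,Rad}. Dual Dirac modules over surface group algebras appear in \cite{C85,C89}, and over twisted ones in \cite{CHMM}. These are defined on the group side, without a limit to the Dirac operator of $\Sigma$. Taking a logarithm to obtain bounded commutators is the device of \cite{GMR}, and the commutation of two actions modulo compacts is a relative of the Akemann--Ostrand property \cite{AO}. The proof of Proposition~\ref{exact} uses the description of spinors as pairs of operators, familiar from the fuzzy sphere and hyperboloid \cite{GP,FI}. Other aspects of noncommutative Riemann surfaces are studied in \cite{BIMP,MP,Bie}. The $1^+$-summable triples of \cite{DW} live on different, type~I, quantum surfaces. We know of no earlier real spectral triple deforming the spin geometry of $\Sigma$ on the present algebras.

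We assume $t>10$ throughout and have not tried to optimize this bound. Orientability and Poincar\'e duality are not considered.

\section{Preliminary definitions}

\begin{df}
A \emph{spectral triple} $(\A,\HH,D)$ consists of a unital $*$-algebra $\A$, a faithful bounded $*$-representation $\pi$ on $\HH$, and a self-adjoint $D$ with compact resolvent such that every $[D,\pi(x)]$ is bounded. It is \emph{even} if there is a grading $\gamma$ commuting with $\pi(\A)$ and anticommuting with $D$. It is \emph{regular} if all iterated commutators of $|D|$ with $\pi(x)$ and with $[D,\pi(x)]$ are bounded.
\end{df}

The triple is \emph{finitely summable} if $(1+D^2)^{-p}$ is trace class for some $p$, and \emph{$\theta$-summable} if $e^{-sD^2}$ is trace class for all $s>0$.

Given $0<q<1$ and $\alpha>0$, let $\I_\alpha$ be the set of operators $Y$ for which $q^{-\alpha|D|}Y$ and $Yq^{-\alpha|D|}$ are bounded. Such a $Y$ lies in the ideal generated by $q^{\alpha|D|}$. By interpolation it is \emph{smoothing}: all $|D|^jY|D|^k$ are bounded.

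For an antiunitary $J$ we write $\pi^\circ(y)=J\pi(y^*)J^{-1}$. The next definition adapts that of \cite{DLPS,DDLW}, which weakens the one in \cite{C95}.

\begin{df}
A \emph{real structure up to smoothing operators}, of KO-dimension $2$, on an even spectral triple is an antiunitary $J$ such that $J^2=-1$, $JD=DJ$, $J\gamma=-\gamma J$, and
\begin{equation}\label{real}
[\pi(x),\pi^\circ(y)],\qquad [[D,\pi(x)],\pi^\circ(y)]
\end{equation}
are smoothing for all $x,y\in\A$.
\end{df}

The vanishing of the two expressions in \eqref{real} is called the \emph{commutant property} and the \emph{first order condition}, respectively. In the finitely summable case smoothing operators have rapidly decaying singular values. Here the spectrum of $D$ grows logarithmically, and our estimates give polynomial decay only.

\section{The quantum surfaces and their symmetries}\label{sec:alg}

Let $\DD$ be the unit disc with the metric $2|\de z|/\ell_z$, where $\ell_z=1-|z|^2$. We write $d$ for its distance and $\mu$ for its area. Then
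\begin{equation}\label{rho}
\rho(z,w):=\cosh\tfrac12d(z,w)=\frac{|1-z\bar w|}{\sqrt{\ell_z\ell_w}},\qquad
\sinh\tfrac12d(z,w)=\frac{|z-w|}{\sqrt{\ell_z\ell_w}},
\end{equation}
and
\begin{equation}\label{peetre}
\rho(z,w)\le e^{(d(z,z')+d(w,w'))/2}\rho(z',w').
\end{equation}
A closed hyperbolic surface of genus $g\ge2$ with a spin structure is $\Sigma=\Gamma\backslash\DD$, for a torsion-free cocompact lattice $\Gamma\subset SU(1,1)$. Let $j(\varphi,z)$ be the usual automorphy factor, so that $\varphi'(z)=j(\varphi,z)^{-2}$. Fix a relatively compact fundamental domain $\Omega$.

For $a>1$ put $c_a=(a-1)/4\pi$ and $\de\nu_a=c_a\ell^a\de\mu$. The Bergman space $\B_a$ consists of the holomorphic functions in $L^2(\nu_a)$. The projection $P_a$ onto it has kernel $(1-z\bar w)^{-a}$. The group $\Gamma$ acts projectively on both spaces by $\eta\mapsto j(\varphi,\cdot)^{-a}\,\eta\circ\varphi$, with a cocycle depending only on $a$ modulo $\Z$. Operators that intertwine these actions will be called \emph{invariant}.

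An operator from $\B_b$ to $\B_a$ has a kernel $k(z,w)$ with respect to $\nu_b$. Its \emph{normalized kernel} is $\tilde k=\ell_z^{a/2}\ell_w^{b/2}k$. For $P_a$ this is
\[
p_a(z,w)=\bigl(\sqrt{\ell_z\ell_w}/(1-z\bar w)\bigr)^a,\qquad |p_a|=\rho^{-a},
\]
and we define $p_a$ by this formula for all real $a$.

A \emph{majorant of order $N$} is a function $M\ge0$ of $d(z,z')$ with $\int Me^{Nd(z,z')}\de\mu(z')<\infty$. Majorants of a given order are closed under sums and convolution. The function $|p_a|$ is a majorant of every order less than $a/2-1$.

\begin{df}
Let $t>10$. The algebra $\A_t$ consists of the invariant operators on $\B_t$ whose normalized kernel is bounded in modulus by a majorant of order $3$. Its norm closure is $A_t$ and its weak closure is $N_t$.
\end{df}

This is a unital $*$-algebra. It contains the Toeplitz operators $T_f=P_tfP_t$, $f\in C(\Sigma)$, which give the strict quantization of \cite{KL,NN}.

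We recall its structure from \cite{Rad,NN}. Take $b\in\{t-1,t+1\}$. Let $\CC$ be the norm closure of the invariant operators on $L^2(\nu_t)\oplus L^2(\nu_b)$ with bounded normalized kernels supported at bounded distance from the diagonal. Decomposing $\DD$ into translates of $\Omega$ gives
\[
\CC\cong C^*_r(\Gamma,\chi)\otimes\mathcal K
\]
for a $2$-cocycle $\chi$. This algebra is simple \cite{Bed}. By truncation of kernels and the Schur test, $P_t,P_b\in\CC$ and $A_t=P_t\CC P_t$. Therefore $A_t$ is simple and Morita equivalent to $C^*_r(\Gamma,\chi)$, and $P_t\CC P_b$ is a finitely generated projective $A_t$-module.

Since $\Gamma$ has infinite conjugacy classes, $\CC''$ is a II$_\infty$ factor. Its trace is the integral of the kernel over the diagonal of $\Omega$, so
\begin{equation}\label{trace}
\Tr_\Gamma P_a=c_a\,\mu(\Omega)=(a-1)(g-1).
\end{equation}
In particular, $N_t=P_t\CC''P_t$ is a II$_1$ factor.

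\section{Equivariant representations}\label{sec:rep}

\subsection{Equivariant kernels}

Let $m=a-b$ be an integer. We denote by $\E^\sigma_{a,b}$ the space of measurable functions on $\DD\times\DD$ such that
\[
k(\varphi z,\varphi w)=j(\varphi,z)^a\,\overline{j(\varphi,w)^b}\,k(z,w),\qquad
\|k\|_\sigma^2=\int_{\DD\times\Omega}\rho^{2\sigma}|k|^2\,\de\nu_a\,\de\nu_b<\infty .
\]
The closed subspace of functions holomorphic in $z$ and antiholomorphic in $w$ is $\M^\sigma_{a,b}$. We omit $\sigma$ when it is zero.

By the mean value inequality, $\tilde k$ is bounded for $k\in\M_{a,b}$, and $w\mapsto k(\cdot,w)$ is antiholomorphic with values in $\B_a$. A bounded invariant operator $x:\B_a\to\B_{a'}$ acts in the variable $z$. It gives a map $\M_{a,b}\to\M_{a',b}$ of norm at most $\|x\|$, compatibly with adjoints. In the same way, invariant operators act on the right, in the variable $w$.

Inequality \eqref{peetre} gives the following form of the \emph{Schur test}. Suppose that an operator preserves equivariance and has normalized kernel at most
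\begin{equation}\label{schur}
\rho(z,w)^{-e}M(z,z')M'(w,w'),
\end{equation}
with majorants of order $|\sigma|/2$. Then it maps $\E^\sigma$ boundedly into $\E^{\sigma+e}$. The same is true for operators acting in one variable only.

Let $L^2_m$ be the space of square integrable sections of $K_\Sigma^{m/2}$, where $K_\Sigma$ is the canonical bundle. We view them as functions on $\DD$ with $\psi\circ\varphi=(j/|j|)^m\psi$. The Maass operator from weight $m$ to weight $m-2$ is
\[
L_m\psi=\ell^{1+m/2}\,\partial_{\bar z}\bigl(\ell^{-m/2}\psi\bigr).
\]
It intertwines the Laplacians $\Delta_m=L_m^*L_m+\frac m2(1-\frac m2)$. We write $\Delta_m=\frac14+r^2$. Only $m=\pm1$, where $r^2\ge0$, and $m=-3$, where $r^2\ge-1$, will be needed.

The \emph{symbol} of a kernel is $(Rk)(z)=\tilde k(z,z)$. This defines a bounded map $R:\M_{a,b}\to L^2_m$. It is injective, because a function holomorphic in $z$ and $\bar w$ is determined by its values on the diagonal.

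\begin{lem}\label{berezin}
Let $a,b>3$, $m\in\{1,-1,-3\}$ and $\kappa=(a+b-1)/2$. Then
\[
RR^*=h_{a,b}:=4\pi\,\frac{\Gamma(\kappa+ir)\Gamma(\kappa-ir)}{\Gamma(a)\Gamma(b)}>0 .
\]
Consequently $U=h_{a,b}^{-1/2}R$ is a unitary from $\M_{a,b}$ onto $L^2_m$.
\end{lem}

\begin{proof}
Unfolding and the reproducing property give
\begin{equation}\label{Rstar}
\widetilde{R^*\psi}(z,w)=\int_\DD p_a(z,\zeta)\psi(\zeta)p_b(\zeta,w)\,\de\mu(\zeta).
\end{equation}
So $RR^*$ is given by the point-pair invariant $p_a(z,\zeta)p_b(\zeta,z)$. By Selberg's principle \cite{Fay}, it acts on every eigenfunction of $\Delta_m$ by a scalar depending only on the eigenvalue. We may compute this scalar on the function $y^{1/2+ir}$ in the upper half-plane, at the point $i$. The result is
\[
\int_0^\infty\!\!\int_\R\frac{(2\sqrt y)^{a+b}\,y^{1/2+ir}}{(1+y+ix)^a(1+y-ix)^b}\,\frac{\de x\,\de y}{y^2}
=\frac{4\pi\,\Gamma(2\kappa)}{\Gamma(a)\Gamma(b)}\int_0^\infty\frac{y^{\kappa+ir-1}\,\de y}{(1+y)^{2\kappa}}=h_{a,b},
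\]
by the beta integrals of Cauchy and Euler. Thus $R$ has dense range, and $U$ is the unitary in its polar decomposition.
\end{proof}

We write $X\doteq Y$ when an operator $X$ on kernels corresponds to $Y$ under the unitaries $U$. Put
\[
\tau=t-1,\qquad \Lambda=(\tau^2+r^2)^{1/2}\quad\text{on }L^2_{\pm1}.
\]
The Sobolev space of order $\sigma$ has the norm $\|\Lambda^\sigma\psi\|$.

Multiplication by $(1-z\bar w)^{-s}$ will be denoted by $V_s$, and $V=V_1$. It multiplies normalized kernels by $p_s$ and does not change symbols. It is a constant multiple of a unitary from $\M^\sigma_{a,b}$ onto $\M^{\sigma+s}_{a+s,b+s}$.

\begin{lem}\label{sobolev}
Let $m=\pm1$, $a,b>8$ and $|s|,|\sigma|\le4$. Then
\[
V_s\doteq(h_{a,b}/h_{a+s,b+s})^{1/2}=C\Lambda^{-s}\bigl(1+O(\Lambda^{-2})\bigr),
\]
where $C>0$ and the estimate is locally uniform in $a,b,s$. The map $U$ is an isomorphism from $\M^\sigma_{a,b}$ onto the Sobolev space of order $\sigma$.
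\end{lem}

\begin{proof}
The equality $RV_s=R$ gives the first expression. The second follows from Stirling's formula
\[
|\Gamma(\kappa+ir)|=\sqrt{2\pi}\,|r|^{\kappa-1/2}e^{-\pi|r|/2}\bigl(1+O(r^{-2})\bigr).
\]
Finally, $\M^\sigma_{a,b}=V_\sigma\M_{a-\sigma,b-\sigma}$, and $U$ maps this space onto the range of $(h_{a-\sigma,b-\sigma}/h_{a,b})^{1/2}$.
\end{proof}

On $\M_{a,b}$ define $\nb=\partial_{\bar w}-bzV$. Differentiation gives $R\nb k=L_mRk$, where $\nb k$ is normalized with the weights $(a,b+2)$. Since $h_{a,b+2}/h_{a,b}=(\kappa^2+r^2)/b(b+1)$, and symbols determine kernels, $\nb$ maps $\M_{a,b}$ boundedly into $\M_{a,b+2}$ for $m=\pm1$, and
\begin{equation}\label{nabla}
\nb\doteq\sqrt{b(b+1)}\;L_m\,(\kappa^2+r^2)^{-1/2}.
\end{equation}

\subsection{The spin representation}

The space of spinors is $\HH=L^2_1\oplus L^2_{-1}$, with its natural grading $\gamma$. Its Sobolev spaces are denoted by $\HH^\sigma$. With $L=L_1$, the classical Dirac operator and charge conjugation are
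\[
\DS(\psi_+,\psi_-)=(L^*\psi_-,L\psi_+),\qquad J(\psi_+,\psi_-)=(-\bar\psi_-,\bar\psi_+).
\]
We have $\DS^2=r^2$ and $\overline{L\psi}=-L^*\bar\psi$. Hence $J^2=-1$, $J\DS=\DS J$ and $J\gamma=-\gamma J$.

\begin{df}
The \emph{spin representation} $\pi$ of $A_t$ on $\HH$ is the left action on $\M_{t,t-1}\oplus\M_{t,t+1}$, transported by $U$.
\end{df}

It is faithful, since $A_t$ is simple. The two summands are the $L^2$-completions of the projective modules $P_t\CC P_{t\mp1}$.

The flip $k(z,w)\mapsto\overline{k(w,z)}$ maps $\M_{a,b}$ antiunitarily onto $\M_{b,a}$. It conjugates symbols and exchanges left and right actions. So on $L^2_m$, $m=\pm1$,
\begin{equation}\label{models}
\begin{aligned}
&\pi(x)\text{ is the left action of $x$ on }\M_{t,t-m},\\
&\pi^\circ(y)\text{ is the right action of $y$ on }\M_{t+m,t}.
\end{aligned}
\end{equation}
The two actions are defined on different spaces of kernels, which is why they need not commute.

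Put $c=\sqrt{t\tau}$, and let $\nabla=\partial_z-\tau\bar wV$ be the flip of $\nb$. The formulas above specialize to
\begin{equation}\label{dict}
\begin{aligned}
V&\doteq c\Lambda^{-1}&&\text{on }\M_{t,t-1}\text{ and on }\M_{t-1,t},\\
\nb&\doteq cL\Lambda^{-1}&&\text{from }\M_{t,t-1}\text{ to }\M_{t,t+1},\\
\nabla&\doteq-cL^*\Lambda^{-1}&&\text{from }\M_{t-1,t}\text{ to }\M_{t+1,t}.
\end{aligned}
\end{equation}

\begin{lem}\label{strip}
For $x\in\A_t$, the operators $\pi(x)$ and $\pi^\circ(x)$ are bounded on $\HH^\sigma$, $|\sigma|\le4$. If $Y$ is any operator with this property, then $\Theta_u(Y)=\Lambda^uY\Lambda^{-u}$ is bounded and norm holomorphic for $|\mathrm{Re}\,u|<4$.
\end{lem}

\begin{proof}
The first assertion follows from the Schur test and Lemma~\ref{sobolev}. The second is the three lines theorem, applied to matrix coefficients between eigenspinors.
\end{proof}

\section{The Dirac operator}\label{sec:dirac}

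By \eqref{dict}, the bounded operator $\Phi=\DS\Lambda^{-1}$ is expressed through $\nb$. We can therefore compute its commutators exactly.

For $x\in\A_t$ let $x'=[z,x]$ be the commutator with multiplication by $z$. It has the integral kernel $(z-z')x(z,z')$ with respect to $\nu_t$. We regard it as an operator from $\B_{t+1}$ to $\B_{t-1}$. It is invariant, because $\varphi z-\varphi z'=(z-z')/j(\varphi,z)j(\varphi,z')$. By \eqref{rho}, its normalized integral kernel has modulus a constant times $|\tilde x|\sinh\frac12d(z,z')$. This is bounded by a majorant of order $5/2$, so $x'$ maps $\M^\sigma_{t+1,t}$ boundedly into $\M^\sigma_{t-1,t}$ for $|\sigma|\le4$.

Take $k\in\M_{t,t-1}$ and put $k_1=Vk$, so that $xk=xk_1-\bar w\,x(zk_1)$. Since $x$ commutes with $\partial_{\bar w}$,
\begin{align*}
\nb xk-x\nb k&=-\tau\bigl(zVxk-x(zk_1)\bigr)\\
&=-\tau V\bigl(z\,xk_1-z\bar w\,x(zk_1)-(1-z\bar w)\,x(zk_1)\bigr)=-\tau Vx'Vk .
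\end{align*}
Using \eqref{dict}, and taking adjoints for the other chirality, we obtain
\begin{equation}\label{Z}
[\Phi,\pi(x)]=\tau\Lambda^{-1}Z(x)\Lambda^{-1}.
\end{equation}
Here $Z(x)$ is the odd operator whose component from $L^2_1$ to $L^2_{-1}$ is
\begin{equation}\label{Zminus}
Z_-(x)=-c\,Ux'U^*,\qquad x':\M_{t+1,t}\to\M_{t-1,t},
\end{equation}
and whose other component is $-Z_-(x^*)^*$. It is bounded on $\HH^\sigma$ for $|\sigma|\le4$.

Now define $D$ by \eqref{D} and put $\vartheta=D/\tau$. Then
\[
\DS=\tau\sinh\vartheta,\qquad \Lambda=\tau\cosh\vartheta .
\]
Between eigenspinors on which $\vartheta$ takes the values $\vartheta_i$ and $\vartheta_j$, Equation \eqref{Z} reads
\[
Z(x)_{ij}=\tau\sinh(\vartheta_i-\vartheta_j)\,\pi(x)_{ij}.
\]
The corresponding coefficient of $[D,\pi(x)]$ is $\tau(\vartheta_i-\vartheta_j)\pi(x)_{ij}$. The function $v/\sinh v$ is the Fourier transform of the probability density $\frac\pi4\cosh^{-2}(\pi\xi/2)$. Hence
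\begin{equation}\label{comm}
[D,\pi(x)]=\frac\pi4\int_\R e^{i\xi\vartheta}Z(x)e^{-i\xi\vartheta}\,\frac{\de\xi}{\cosh^2(\pi\xi/2)} .
\end{equation}
The operator $D$ is odd and has compact resolvent, as $\DS$ does. This proves the next proposition.

\begin{prop}\label{triple}
The data $(\A_t,\HH,D,\gamma)$ form an even spectral triple. For $x\in\A_t$ we have $\|[D,\pi(x)]\|\le\|Z(x)\|$, and $[D,\pi(x)]$ is bounded on $\HH^\sigma$ for $|\sigma|\le4$.
\end{prop}

\section{The real structure}\label{sec:real}

We begin with an exact relation. Put $K=e^{\vartheta}$, so that $\tau K^{\pm1}=\Lambda\pm\DS$, and let $T=JK$.

\begin{prop}\label{exact}
For all $x,y\in\A_t$ we have $[\pi(x),T\pi(y)T^{-1}]=0$ on $\HH^4$.
\end{prop}

\begin{proof}
Write a spinor as $\psi=(cUk_+,Uk_-)$ with $k_\pm\in\M_{t,t\mp1}$. Define functions $n_0,n_1$, and then $l_\pm$, by
\begin{align}
k_+&=n_0-\bar wn_1,& k_-&=\partial_{\bar w}k_+-\tau n_1,\label{kn}\\
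l_-&=zn_0-n_1,& l_+&=\partial_zl_-+\tau n_0.\label{ln}
\end{align}
Both systems can be solved uniquely for $(n_0,n_1)$. Substitution gives
\[
k_--\nb k_+=\tau Vl_-,\qquad l_+-\nabla l_-=\tau Vk_+ .
\]
So $l_\pm\in\M^{-1}_{t\pm1,t}$. By \eqref{dict}, the spinor $\psi'=(Ul_+,cUl_-)$ satisfies
\[
\Lambda\psi_--L\psi_+=\tau\psi'_-,\qquad \Lambda\psi'_++L^*\psi'_-=\tau\psi_+ .
\]
These equations determine $\psi'$, and $K^{-1}\psi$ satisfies them. Hence $\psi'=K^{-1}\psi$.

The coefficients in \eqref{kn} involve only $w$. Thus applying $\pi(x)$ to $\psi$ amounts to applying $x$ to $n_0$ and $n_1$ in the variable $z$. The coefficients in \eqref{ln} involve only $z$. By \eqref{models}, applying $K\pi^\circ(y)K^{-1}$ to $\psi$ amounts to applying $y$ to $n_0$ and $n_1$ in the variable $w$.

Since $n_1=\tau^{-1}(\nb k_+-k_-)+zVk_+$, we have
\[
(\ell_z\ell_w)^{t/2}|n_i|\le C\bigl(\rho(0,z)+\rho(0,w)\bigr),\qquad i=0,1.
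\]
All the integrals therefore converge absolutely, and the two actions commute by Fubini's theorem. It remains to note that $K\pi^\circ(y^*)K^{-1}=T\pi(y)T^{-1}$.
\end{proof}

To pass from $T$ to $J$ we use negative curvature: when $z$ and $w$ are far apart, moving one of them hardly changes its direction as seen from the other.

Call an operator on $\E_{a,b}$ a \emph{left operator} if it acts on normalized kernels by
\[
\tilde k\mapsto\int_\DD X(z,z';w)\,\tilde k(z',w)\,\de\mu(z'),
\]
where, for a majorant $M$ of order $2$,
\begin{equation}\label{left}
|X(z,z';w)|\le M(z,z'),\qquad |\de_wX(z,z';w)|\le\frac{M(z,z')}{\rho(z,w)\rho(z',w)} .
\end{equation}
The differential is measured in the hyperbolic metric. \emph{Right operators} are defined by exchanging the variables. Both kinds are bounded on $\E^\sigma$ for $|\sigma|\le4$, and the adjoint of a left operator is again one.

For $a,b>8$, the Bergman projections $P^z$ and $P^w$ in the two variables are a left and a right operator. Their product is the projection onto $\M_{a,b}$. If $X$ is a left operator then so is $P^zX$, by \eqref{peetre} and because $|p_a|$ is a majorant of order $5/2$.

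\begin{lem}\label{lr}
If $X$ is a left operator and $Y$ is a right operator, then $[X,Y]$ maps $\E^\sigma$ boundedly into $\E^{\sigma+2}$ for $|\sigma|\le2$.
\end{lem}

\begin{proof}
Let $M,M'$ be the majorants, and put $d=d(z,z')$ and $d'=d(w,w')$. Integrate \eqref{left} along the geodesic from $w$ to $w'$ and use \eqref{peetre}. This gives
\[
|X(z,z';w)-X(z,z';w')|\le Me^{d'+d/2}\rho(z,w)^{-2},
\]
and there is a symmetric estimate for $Y$. The kernel of the commutator is
\[
X(z,z';w)\,Y(w,w';z')-Y(w,w';z)\,X(z,z';w').
\]
Its modulus is thus at most $2MM'e^{d+d'}\rho(z,w)^{-2}$, and the Schur test \eqref{schur} applies.
\end{proof}

\begin{lem}\label{key}
For $x,y\in\A_t$, the operators $\Lambda^2[\Theta_u(\pi(x)),\pi^\circ(y)]$ are bounded uniformly in $u\in[0,1]$.
\end{lem}

\begin{proof}
We work on $L^2_m$, $m=\pm1$, and transfer both actions to an intermediate space of kernels. Put $s=(u+m)/2$ and $(a,b)=(t+s,t-m+s)$. Then $s$ and $s-m$ lie in $[-\frac12,1]$. On $\M_{a,b}$ consider
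\[
X=V_s\,x^*\,V_{-s},\qquad Y=V_{s-m}\,y\,V_{m-s},
\]
where $x^*$ acts on the left and $y$ on the right.

The operator $X$ is the restriction of an operator on $\E_{a,b}$ with kernel
\[
c_t\,\widetilde{x^*}(z,z')\,p_s(z,w)/p_s(z',w).
\]
The last quotient has modulus at most $e^{d(z,z')/2}$. It is antiholomorphic in $w$, with logarithmic derivative
\[
\frac{s(z-z')}{(1-z\bar w)(1-z'\bar w)} .
\]
By \eqref{rho}, the hyperbolic norm of its logarithmic differential is at most $\sinh\frac12d(z,z')/\rho(z,w)\rho(z',w)$. So $X$ extends to a left operator. In the same way $Y$ extends to a right operator. The majorants can be chosen independently of $u$.

Let $X^\dagger$ be the adjoint of $X$ on $\E_{a,b}$, and put $X'=P^zX^\dagger$. The adjoint of $X$ on $\M_{a,b}$ is the restriction of $P^wX'$. On that subspace,
\[
X^*=X'+[P^w,X'] .
\]
Apply Lemma~\ref{lr} to $[P^w,X']$ and to $[X',Y]$. It follows that $[X^*,Y]$ maps $\M^\sigma_{a,b}$ into $\M_{a,b}^{\sigma+2}$ for $|\sigma|\le1$, with a uniform bound.

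Put $Q=(h_{t,t-m}/h_{a,b})^{1/2}$ and $Q'=(h_{t+m,t}/h_{a,b})^{1/2}$. By \eqref{models} and Lemma~\ref{sobolev},
\[
X^*\doteq Q^{-1}\pi(x)Q,\qquad Y\doteq Q'\pi^\circ(y)Q'^{-1},
\]
and $Q'$ is an isomorphism from the Sobolev space of order $\sigma$ onto that of order $\sigma+s-m$. Conjugating by $Q'$, we see that
\[
[(QQ')^{-1}\pi(x)\,QQ',\pi^\circ(y)]
\]
maps $\HH$ into $\HH^2$, uniformly in $u$.

Finally, $QQ'=C\Lambda^{-u}(1+O(\Lambda^{-2}))$, since $s+(s-m)=u$. By Lemma~\ref{strip}, the difference between $(QQ')^{-1}\pi(x)QQ'$ and $\Theta_u(\pi(x))$ also maps $\HH$ into $\HH^2$ uniformly. As $\pi^\circ(y)$ preserves both spaces, the lemma follows.
\end{proof}

From now on $q=e^{-1/\tau}$. Then $q^{-|D|}=(\Lambda+|\DS|)/\tau$ is comparable with $\Lambda$.

\begin{prop}\label{approx}
For $x,y\in\A_t$,
\[
[\pi(x),\pi^\circ(y)]\in\I_2,\qquad [[D,\pi(x)],\pi^\circ(y)]\in\I_\alpha\quad\text{for all }\alpha\in(0,2).
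\]
\end{prop}

\begin{proof}
Both families of commutators are closed under adjoints, up to sign. It is therefore enough to show that they map $\HH$ into $\HH^2$ and $\HH^\alpha$, respectively. The first claim is Lemma~\ref{key} at $u=0$.

Let $\mathcal J$ be the space of operators mapping $\HH$ boundedly into $\HH^\alpha$ for every $\alpha<2$. By Lemma~\ref{strip}, the function $f(u)=[\Theta_u(\pi(x)),\pi^\circ(y)]$ is norm holomorphic near $[0,1]$. So for each $n$ there are constants $b_0,\dots,b_n$ such that
\[
f'(0)=\varepsilon^{-1}\sum_{j=0}^nb_jf(j\varepsilon)+O(\varepsilon^n),\qquad 0<\varepsilon\le1/n .
\]
Let $E_\lambda$ be the spectral projection of $\Lambda$ for $[\lambda,\infty)$, with $\lambda\ge1$. Lemma~\ref{key} gives
\[
\|E_\lambda f'(0)\|\le C_n(\varepsilon^{-1}\lambda^{-2}+\varepsilon^n).
\]
With $\varepsilon=\lambda^{-2/(n+1)}/n$, this is $O(\lambda^{-2n/(n+1)})$. Summing over dyadic values of $\lambda$, and using that $n$ is arbitrary, we find
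\begin{equation}\label{dlog}
f'(0)=[[\log\Lambda,\pi(x)],\pi^\circ(y)]\in\mathcal J .
\end{equation}

Now $D=\Phi\,\tau\log(2\Lambda/\tau)+O(\Lambda^{-2}\log\Lambda)$. By \eqref{Z} and Lemma~\ref{strip}, it follows that
\[
[D,\pi(x)]-\tau\Phi\,[\log\Lambda,\pi(x)]\in\mathcal J .
\]
The space $\mathcal J$ is stable under commutators with $\pi^\circ(y)$. Also $[\Phi,\pi^\circ(y)]\in\mathcal J$ by \eqref{Z}, because $J$ commutes with $\Phi$. Together with \eqref{dlog}, the Leibniz rule proves the second claim.
\end{proof}

No other choice of $J$ can remove the error term in the commutant property.

\begin{thm}\label{jones}
There is no antiunitary $J'$ on $\HH$ with $J'\gamma=\pm\gamma J'$ such that $J'\pi(\A_t)J'^{-1}$ commutes with $\pi(\A_t)$.
\end{thm}

\begin{proof}
We have $\M_{t,b}=P_tL^2(\CC'',\Tr_\Gamma)P_b$. So $\pi$ extends to a normal representation of $N_t$. By \eqref{trace}, the two chiral summands have the dimensions
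\[
d_\pm=\frac{\Tr_\Gamma P_{t\mp1}}{\Tr_\Gamma P_t}=1\mp\frac1\tau .
\]
Suppose that $J'$ exists. Then $N_t^{\rm op}$ acts normally on $L^2_1$ and commutes with $N_t$. This action has dimension $d_-$ if $J'$ is odd, and $d_+$ if $J'$ is even.

The commutant $N_t'$ on $L^2_1$ is a II$_1$ factor, over which $L^2_1$ has dimension $1/d_+$. The index of a subfactor is the quotient of the two dimensions, and it is at least $1$ \cite{Jones}. But here
\[
[N_t':N_t^{\rm op}]\le d_+d_-=1-\tau^{-2}<1 ,
\]
a contradiction.
\end{proof}

\begin{rem}
The proof uses only the dimensions of the half-spin modules, so it applies to any projective modules with the same classes in $K_0(A_t)$. The deviation $1/\tau$ is the degree $g-1$ of the half-spin bundle divided by $\Tr_\Gamma P_t$. The obstruction thus comes from the Euler characteristic of $\Sigma$.
\end{rem}

\section{The real even spectral triple}

Since $D$ is an odd real function of $\DS$, it commutes with $J$. Propositions \ref{triple}, \ref{exact} and \ref{approx} now give the main result.

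\begin{thm}\label{main}
Let $\Sigma$ be a closed hyperbolic surface with a spin structure. Let $t>10$, $\tau=t-1$ and $q=e^{-1/\tau}$. With the classical spinor space, grading and charge conjugation, and with $D=\tau\arsinh(\DS/\tau)$, the data
\[
(\A_t,\HH,D,\gamma,J)
\]
form an even spectral triple with a real structure up to smoothing operators, of KO-dimension $2$. The commutant property holds modulo $\I_2$, and the first order condition modulo $\I_\alpha$ for every $\alpha\in(0,2)$. The commutant property is exact for $T=Jq^{-D}$.
\end{thm}

We next show that the $K$-homology class of this triple is not zero. Let $\omega_1,\dots,\omega_g$ be a basis of the holomorphic $1$-forms on $\Sigma$. They have no common zero, so $\ell^2\sum_i|\omega_i|^2$ is bounded above and below on $\DD$. Hence
\[
v:\B_{t-2}\to\B_t^{\oplus g},\qquad v\eta=(\omega_1\eta,\dots,\omega_g\eta),
\]
is invariant, bounded and bounded below. The entries of $vv^*$ have normalized kernels at most $C|p_{t-2}|$, so they lie in $\A_t$. The spectrum of $vv^*$ has a gap above zero. Therefore the projection $p$ onto the range of $v$ belongs to $M_g(A_t)$.

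\begin{prop}\label{index}
The index pairing of the spectral triple with $[p]$ equals $2-2g$.
\end{prop}

\begin{proof}
The operator $\Phi$ differs from the sign of $D$ by a compact operator. By \eqref{dict}, the pairing is the index of
\[
p\nb p:\ p\M_{t,t-1}^{\oplus g}\to p\M_{t,t+1}^{\oplus g}.
\]
The map $v$ is an isomorphism from $\M_{t-2,b}$ onto $p\M_{t,b}^{\oplus g}$. It is multiplication by functions of $z$, so it commutes with $\nb$. We thus need the index of $\nb:\M_{t-2,t-1}\to\M_{t-2,t+1}$. By \eqref{nabla} this is the index of $L_{-1}$, the $\bar\partial$-operator of $K_\Sigma^{-1/2}$. That bundle has degree $1-g$, and the Riemann--Roch theorem gives $2-2g$.
\end{proof}

\section{Analytic properties}

\begin{prop}\label{regular}
The spectral triple is regular and $\theta$-summable. The operator $q^{\alpha|D|}$ is trace class if and only if $\alpha>2$. If $F$ is the sign of $D$, then $[F,\pi(x)]$ has singular values $O(1/n)$ for every $x\in\A_t$.
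\end{prop}

\begin{proof}
Let $Y$ be $\pi(x)$ or $[D,\pi(x)]$. By Lemma~\ref{strip} and Proposition~\ref{triple}, $\Theta_u(Y)$ is holomorphic near $0$. Its derivatives at $0$ are the iterated commutators of $Y$ with $\log\Lambda$, so these are bounded. Since $|D|-\tau\log\Lambda$ is a bounded function of $\Lambda$, regularity follows.

By Weyl's law, the $n$-th eigenvalue of $\Lambda$ is comparable with $n^{1/2}$. This gives the assertions on summability. Finally, $F=\Phi+O(\Lambda^{-2})$, so \eqref{Z} shows that $\Lambda^2[F,\pi(x)]$ is bounded.
\end{proof}

The slow growth of $D$ is dictated by the algebra, through an obstruction due to Connes.

\begin{thm}\label{nofin}
No dense unital $*$-subalgebra of $A_t$ carries a finitely summable spectral triple. In particular, none carries one that is isospectral to $\DS$.
\end{thm}

\begin{proof}
A finitely summable spectral triple yields a hypertrace \cite{C89}, that is, a state on $B(\HH)$ which is central for the algebra. The existence of such a state is independent of the faithful representation \cite[Section~6.2]{BO}. It passes to matrix algebras, and to corners of nonzero trace.

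By Section~\ref{sec:alg}, $C^*_r(\Gamma,\chi)$ is a corner of the simple algebra $M_n(A_t)$ for some $n$. So it would have a hypertrace on $B(\ell^2(\Gamma))$. The restriction of this state to $\ell^\infty(\Gamma)$ would be an invariant mean, but $\Gamma$ is not amenable.
\end{proof}

For the classical limit we display the dependence on $t$. The Hilbert space, $\gamma$ and $J$ do not depend on it.

\begin{thm}\label{limit}
As $t\to\infty$, the operators $D_t$ tend to $\DS$ in the norm resolvent sense. For $f\in C^\infty(\Sigma)$,
\[
\pi_t(T_f)\to f\ \text{ strongly},\qquad [D_t,\pi_t(T_f)]\to[\DS,f]\ \text{ weakly},
\]
and $\|[D_t,\pi_t(T_f)]\|\to\|[\DS,f]\|$. For every $t>10$,
\begin{equation}\label{lip}
\|[D_t,\pi_t(T_f)]\|\le\Bigl(\frac{t-1}{t-2}\Bigr)^{1/2}\|[\DS,f]\| .
\end{equation}
\end{thm}

\begin{proof}
The first assertion holds because $\tau\arsinh(\lambda/\tau)$ increases to $\lambda$ for $\lambda\ge0$.

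To prove \eqref{lip}, observe that
\[
\partial_{\bar\zeta}\Bigl(\frac{\ell_\zeta}{1-z\bar\zeta}\Bigr)^{t-1}
=(t-1)\,\frac{(z-\zeta)\,\ell_\zeta^{t-2}}{(1-z\bar\zeta)^t}.
\]
For a polynomial $\eta$, integration by parts then gives
\[
(T_f)'\eta(z)=\int\frac{(z-\zeta)f(\zeta)\eta(\zeta)}{(1-z\bar\zeta)^t}\,\de\nu_t(\zeta)
=-\frac1{t-2}\,P_{t-1}\bigl(\ell\,(L_0f)\,\eta\bigr)(z).
\]
Multiplication by $\ell$ from $L^2(\nu_{t+1})$ to $L^2(\nu_{t-1})$ has norm $((t-2)/t)^{1/2}$. So \eqref{Zminus} yields
\[
\|Z_-(T_f)\|\le\Bigl(\frac{t-1}{t-2}\Bigr)^{1/2}\|L_0f\|_\infty .
\]
Since $\|[\DS,f]\|=\max(\|L_0f\|_\infty,\|L_0\bar f\|_\infty)$, Proposition~\ref{triple} gives \eqref{lip}.

Next take $b=t\mp1$, and let $h_0$ be the value of $h_{t,b}$ at $r=0$. It equals $4\pi/\tau$ or $4\pi/t$. The quotient $h_{t,b}/h_0$ is at most $1$ and tends to $1$ for each $r$. As $R^*=U^*h_{t,b}^{1/2}$, we have
\begin{equation}\label{RU}
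\|h_0^{-1/2}R^*\psi-U^*\psi\|\to0\qquad\text{for every }\psi .
\end{equation}
Let $G=f(z)R^*-R^*f$, with values in $\E_{t,b}$. By \eqref{Rstar} and the reproducing property in $w$, the operator $G^*G$ has the kernel
\[
p_b(\zeta,\zeta')\;c_t\!\int p_t(\zeta',z)\,\overline{(f(z)-f(\zeta'))}\,(f(z)-f(\zeta))\,p_t(z,\zeta)\,\de\mu(z).
\]
We have $d^2\le4(\rho^2-1)$, and $\de\mu=4\pi\,\de(\rho^2)$ on radial functions. Hence
\[
c_t\int d^2|p_t|^2\,\de\mu\le\frac4{t-2},\qquad \int|p_b|\,\de\mu=\frac{8\pi}{b-2}.
\]
Since $f$ is Lipschitz, the Cauchy--Schwarz inequality and the Schur test give $\|G\|^2=O(t^{-2})$. So $h_0^{-1/2}\|G\|\to0$, and \eqref{RU} implies
\[
\|f(z)U^*\psi-U^*(f\psi)\|\to0 .
\]
The action of $T_f$ on $\M_{t,b}$ is the compression of multiplication by $f(z)$. Therefore $\pi_t(T_f)\psi\to f\psi$.

It follows that the matrix coefficients of $[D_t,\pi_t(T_f)]$ between eigenspinors tend to those of $[\DS,f]$. With the bound \eqref{lip}, this gives weak convergence. The norm is weakly lower semicontinuous, so \eqref{lip} also gives the convergence of the norms.
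\end{proof}

\section{Final remarks}

The first order condition, like the commutant property, has an exact version. By \eqref{models} and \eqref{Zminus}, the bounded finite difference
\[
Z(x)=\tfrac\tau2\bigl(q^{-D}\pi(x)q^{D}-q^{D}\pi(x)q^{-D}\bigr)
\]
commutes with every $\pi^\circ(y)$. It satisfies $\|[D,\pi(x)]\|\le\|Z(x)\|$, and the commutator is recovered from it by the average \eqref{comm}.

The undeformed operator $\DS$ has bounded twisted commutators. Indeed, \eqref{Z} gives
\[
\DS\pi(x)-\Theta_1(\pi(x))\DS=\tau Z(x)\Lambda^{-1}.
\]
The classical spectrum can thus be kept if one admits the twist $\Theta_1$, which we do not claim preserves $\pi(\A_t)$.

Lemma~\ref{lr} rests on strict negativity of the curvature. This suggests compact quotients of complex balls as the next case to examine. There the spinor bundle is no longer a sum of line bundles, and Lemma~\ref{key} would need a new proof.

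\end{document}
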